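\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\la{\langle}
\def\ra{\rangle}
\def\om{\omega}
\def\ep{\epsilon}
\def\Op{\operatorname{Op}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\begin{center}
{\large\bf A SHORT PROOF OF THE UNIFORM\\ QUANTUM CHERRY THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $P_0$ be a two-dimensional harmonic oscillator whose frequencies have
non-real ratio, and let $F_0$ be a bounded operator with analytic Weyl symbol.
We give a short proof of the theorem of Graffi and Villegas-Blas: the quantum
normal form of $P_0+\ep F_0$ converges in a disc independent of $\hbar$ and gives
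all the eigenvalues. The coefficients of the normal form come from one quadratic
recursion, which an inequality about plane triangles allows us to majorize by the
Catalan numbers. An identity used in the original proof must be counted among the
hypotheses. We show by an example that the statement is false without it.
\end{abstract}

\section{Introduction and statement of the result}

On the phase space $\R^4$, with points $u=(x,\xi)$, take the Hamiltonian
$p_0+\ep f_0$, where $f_0$ is analytic and
\[
p_0=\om_1I_1+\om_2I_2,\qquad I_k=\frac{\xi_k^2+\om_k^2x_k^2}{2\om_k}.
\]
If $\la\om,\nu\ra:=\om_1\nu_1+\om_2\nu_2\ne0$ for all $\nu\in\Z^2\setminus\{0\}$,
a formal canonical transformation reduces it to a uniquely determined series
$\la\om,I\ra+\sum_{p\ge1}Y_p(I)\ep^p$, its {\it Birkhoff normal form}. For real
frequencies the construction meets small denominators. If $\om_1/\om_2\notin\R$
there are none, and Cherry \cite{Ch} proved convergence near the equilibrium (see
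\cite{SM}, \S30). Graffi and Villegas-Blas \cite{GV} stated the quantum
counterpart, with a radius of convergence independent of $\hbar$. Our purpose is
to prove it in a simpler way.

The variable dual to $u$ is $s=(s_1,s_2)$, with $s_k=(a_k,b_k)$ dual to
$(x_k,\xi_k)$. We put $|s|=|s_1|+|s_2|$, where $|s_k|$ is the Euclidean length,
and
\[
f(u)=\int\hat f(s)e^{i\la s,u\ra}ds,\qquad
\|f\|_\sigma=\int|\hat f(s)|e^{\sigma|s|}ds,\qquad
\Op(f)=\int\hat f(s)T(s)\,ds .
\]
Here $T(s)=\exp i\sum_k(a_kx_k-i\hbar b_k\partial_{x_k})$ is unitary, so $\Op$ is
the Weyl quantization and $\|\Op(f)\|\le\|\hat f\|_{L^1}$. The Poisson bracket is
$\{f,g\}=f_x\cdot g_\xi-f_\xi\cdot g_x$. We study $H(\ep)=P_0+\ep F_0$, $\ep\in\C$,
in $L^2(\R^2)$ under the following assumptions.
\begin{itemize}
\item[(A1)] $P_0=\Op(p_0)=-\frac12\hbar^2\Delta+\frac12(\om_1^2x_1^2+\om_2^2x_2^2)$,
with domain $\mathcal D=\{\psi\in H^2:|x|^2\psi\in L^2\}$.
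\item[(A2)] $\re\om_1\neq0$, $\re\om_2\ne0$, and for some $\delta_1,\delta_2>0$
and $\delta<1$ the vector $\om$ lies in
\[
\Gamma=\{\om\in\C^2:\ \delta_1\le|\om_1|,|\om_2|\le\delta_2,\quad
|\re\om_1\bar\om_2|\le\delta|\om_1\om_2|\}.
\]
Since $P_0$ depends only on the $\om_k^2$, we choose the signs so that
$\re\om_k>0$.
\item[(A3)] $F_0=\Op(f_0)$ with $f_0=\sum_{\nu\in\Z^2}f^\nu$, where
$M:=\sum_\nu\|f^\nu\|_\sigma<\infty$ for some $\sigma>0$, and $f^\nu$ is a
$\nu$-th harmonic for the unperturbed motion:
\begin{equation}\label{harm}
\{f^\nu,I_k\}=i\nu_kf^\nu,\qquad k=1,2.
\end{equation}
\end{itemize}

\noindent{\bf Remarks}
\begin{enumerate}
\item In \cite{GV} the symbol is given on $\C^4$, and the $f^\nu$ are the Fourier
coefficients of $\phi\mapsto f_0\circ\Psi_{\phi,\om}$, where
\[
\Psi_{\phi,\om}:(x_k,\xi_k)\mapsto
(x_k\cos\phi_k+\om_k^{-1}\xi_k\sin\phi_k,\ \xi_k\cos\phi_k-\om_kx_k\sin\phi_k).
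\]
The condition imposed there is
\begin{equation}\label{GVnorm}
\sup_{\om\in\Gamma}\sum_\nu e^{\rho|\nu|}\|f^\nu\|_\sigma<\infty
\quad\text{for some }\rho,\sigma>0.
\end{equation}
We need neither the weight $e^{\rho|\nu|}$ nor the supremum over $\Gamma$.
\item Identity (\ref{harm}) is used in \cite{GV} to solve the homological equation
(proofs of Lemma 2.1 and Proposition 2.1). It follows from the chain rule when
$f_0$ is holomorphic on $\C^4$. The printed hypothesis, however, also admits
extensions to $\C^4$ that are merely continuous. For these (\ref{harm}) can fail,
and {\it in that generality the theorem is false}: the Appendix gives a
counterexample. This is why (\ref{harm}) is written into (A3).
\item For every $\om$, a polynomial times $e^{-I_1-I_2}$ satisfies (A3), because
the monomials in $\om_kx_k\pm i\xi_k$ are harmonics. The examples proposed in
\cite{GV} are treated in the Appendix.
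\end{enumerate}

\begin{theorem}\label{main}
Assume {\rm (A1--A3)}. There is $C>0$, depending only on $\Gamma$, such that for
all $\hbar>0$ and $|\ep|<\ep^*:=C\sigma^2/M$ the eigenvalues of $H(\ep)$ are
exactly the numbers
\begin{equation}\label{quant}
E_n(\hbar,\ep)=\la\om,n\ra\hbar+\tfrac12(\om_1+\om_2)\hbar
+\sum_{p=1}^\infty\mathcal N_p(n\hbar,\hbar)\ep^p,\qquad n_1,n_2=0,1,\dots
\end{equation}
They form the whole spectrum whenever $H(\ep)$ is closed. Moreover:
\begin{enumerate}
\item $\mathcal N_p(I,\hbar)$ is continuous on $[0,\infty)^2\times[0,\infty)$ and
analytic in $I$;
\item $\sup_{I,\hbar}|\mathcal N_p(I,\hbar)|=O((\ep^*)^{-p})$, so for $|\ep|<\ep^*$
the series $\sum_p\mathcal N_p(I,\hbar)\ep^p$ converges uniformly in $(I,\hbar)$;
\item as $\hbar\to0$, $\mathcal N_p$ has a complete asymptotic expansion in powers
of $\hbar$, uniformly for bounded $I$, with leading term $\mathcal N_p(I,0)=Y_p(I)$.
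\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item Besides basic Weyl calculus \cite{Fo}, we use one standard fact
(\cite{Sj1}, \S3):
\begin{itemize}
\item[(E)] if $q$ is a quadratic form on $\R^4$ and $\re(cq)$ is positive definite
for some $c\in\C$, then $\Op(q)$ is closed on $\mathcal D$ and has compact
resolvent.
\end{itemize}
If $\re\om_1\bar\om_2>0$, the numbers $1,\om_1^2,\om_2^2$ lie in an open half-plane
bounded by a line through $0$, so (E) applies to $p_0$. Then $H(\ep)-E$ is Fredholm
of index zero for all $E$, and the spectrum consists of eigenvalues. Otherwise
$p_0$ vanishes at some real $u_0\ne0$. A coherent state centred at $Ru_0$ then has
graph norm $O(R)$ and $\mathcal D$-norm of order $R^2$, so $H(\ep)$ is not closed.
In that case ``spectrum'' in \cite{GV} has to mean the set of eigenvalues.
\item The argument of \cite{GV} composes infinitely many conjugations, each
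expanded in a Lie series. It bounds the gradients of their generators through a
second, hyperbolic flow and a weighted Poincar\'e inequality, and it refers to
\cite{Sj2,BGP} for the passage from symbols to eigenvalues. Here there is one
conjugation, and the whole convergence proof is Step 2 below. The passage to the
eigenvalues is proved in full.
\item Using $\ep$ as the time of the normalizing flow is Deprit's method \cite{De}.
Arnaiz \cite{Ar} applies it to quantum Lindstedt series on the torus. The Fourier
norms and the basic commutator estimate come from \cite{BGP}, the weights $d^p$
from Nagumo's proof of the Cauchy--Kovalevskaya theorem \cite{Na}, and complex
dilation from \cite{AC}. Melin and Sj\"ostrand \cite{MS} use the ellipticity of
$\la\om,\partial_\phi\ra$ to construct invariant tori by a plain iteration. Other
uniformly convergent quantum normal forms are obtained by KAM methods in
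\cite{GP,PS}. The ingredient that we have not met elsewhere is Lemma
\ref{triangle}.
\end{enumerate}

\section{Proof of the result}

We set up the recursion, estimate it, and deduce the theorem. Three auxiliary
lemmas, none of which involves the perturbation series, are left to a fourth step.

\bigskip\noindent{\it 1. Perturbation theory: the recursion}

\smallskip\noindent
Put $J_k=(x_k^2+\xi_k^2)/2$ and $q_0=\om_1J_1+\om_2J_2$. The canonical dilation
\[
D:(x_k,\xi_k)\mapsto(\om_k^{-1/2}x_k,\ \om_k^{1/2}\xi_k)
\]
satisfies $I_k\circ D=J_k$. Call $g$ a {\it $\nu$-mode} if $\{g,J_k\}=i\nu_kg$ for
$k=1,2$. Equivalently, $\hat g\circ R_\theta=e^{-i\la\nu,\theta\ra}\hat g$, where
$R_\theta$ rotates $s_k$ by the angle $\theta_k$. Lemma \ref{dilation}, applied to
each $f^\nu$, gives a sum of modes $g_0=\sum_\nu g_0^\nu$ which equals $f_0\circ D$
near the origin and satisfies
\begin{equation}\label{g0}
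\sum_\nu\|g_0^\nu\|_{3\kappa}\le4M,\qquad
\kappa:=\frac{\sigma}{3\mu},\quad\mu^2:=\max(\delta_2,1/\delta_1).
\end{equation}
We denote the quantization of a symbol by the corresponding capital letter. By
Lemma \ref{same}, $H(\ep)$ has the same eigenvalues as $Q_0+\ep G_0$.

Let $e_n$ be the orthonormal basis of real Hermite functions, with
$\Op(J_k)e_n=\hbar(n_k+\frac12)e_n$. In this basis $Q_0$ is the closed diagonal
operator with entries $E_n^0=\la\om,n\ra\hbar+\frac12(\om_1+\om_2)\hbar$. If $g$ is
a $\nu$-mode then $[\Op(J_k),G]=\hbar\nu_kG$, so $Ge_n\in\C e_{n+\nu}$ (we set
$e_n=0$ if $n$ has a negative entry). From (A2) we get
$|\la\om,\nu\ra|^2\ge(1-\delta)(|\om_1\nu_1|^2+|\om_2\nu_2|^2)$, and hence, with
$|\nu|$ the Euclidean length,
\begin{equation}\label{large}
|\la\om,\nu\ra|\ge\gamma|\nu|\quad(\nu\in\R^2),\qquad\gamma:=\delta_1\sqrt{1-\delta}.
\end{equation}

The symbol of $[\Op(g),\Op(h)]/i\hbar$ is the Moyal bracket $\{g,h\}_\hbar$:
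\begin{equation}\label{moyal}
\widehat{\{g,h\}_\hbar}(r)=\int\hat g(s)\,\hat h(t)\,
\frac2\hbar\sin\frac{\hbar(A_1+A_2)}2\,ds,\qquad t=r-s,\quad A_k=\det(r_k,s_k).
\end{equation}
At $\hbar=0$ it is the Poisson bracket. The bracket of a $\nu$-mode and a
$\nu'$-mode is a $(\nu+\nu')$-mode. Also $\{g,q_0\}_\hbar=i\la\om,\nu\ra g$ for a
$\nu$-mode $g$.

We look for $U(\ep)$ such that $U(Q_0+\ep G_0)U^{-1}=Q_0+Z$ with $Z$ diagonal.
Write $\partial_\ep U=WU/i\hbar$ and $G=UG_0U^{-1}$. Differentiating in $\ep$ leads
to
\begin{equation}\label{flow}
\partial_\ep g=\{w,g\}_\hbar,\qquad\partial_\ep z=g+\{w,q_0+z\}_\hbar .
\end{equation}
Insert $g=\sum_{p\ge0}g_p\ep^p$, $w=\sum_{p\ge0}w_p\ep^p$ and
$z=\sum_{p\ge1}z_p\ep^p$, and separate the modes, which we indicate by a
superscript. Then (\ref{flow}) holds to all orders if we define $w_p^0=0$ and
\begin{align}
g_p&=\frac1p\sum_{i+j=p-1}\{w_i,g_j\}_\hbar\quad(p\ge1),\qquad
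z_{p+1}=\frac{g_p^0}{p+1},\label{rec1}\\
w_p^\nu&=\frac{\sqrt{-1}}{\la\om,\nu\ra}
\Big(g_p^\nu+\sum_{i+j=p-1}\{w_i^\nu,z_{j+1}\}_\hbar\Big)\qquad(\nu\ne0).\label{rec2}
\end{align}

\bigskip\noindent{\it 2. Estimates of the solution}

\smallskip\noindent
A bracket costs one derivative of each entry. In (\ref{rec1}) the factor $1/p$ pays
for this. In (\ref{rec2}) the factor $1/(j+1)$ contained in $z_{j+1}$ pays for the
derivative of $z_{j+1}$. The next lemma replaces the derivative of $w_i^\nu$ by a
factor $|\nu|$, which the denominator cancels. Everything in this step holds for
all $\hbar\ge0$.

\begin{lemma}\label{triangle}
Let $g$ be a $\nu$-mode and $z$ a $0$-mode, with $(1+|s|)\hat g$ and
$(1+|s|)\hat z$ integrable. Put $t=r-s$ and $\Delta=|s|+|t|-|r|\ge0$. Then, for
almost every $r$,
\[
|\widehat{\{g,z\}_\hbar}(r)|\le2|\nu|\int|\hat g(s)|\,|\hat z(t)|\,|t|\,\Delta\,ds.
\]
\end{lemma}
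\begin{proof}
The kernel in (\ref{moyal}) is the sum of
$\frac2\hbar\sin\frac{\hbar A_1}2\cos\frac{\hbar A_2}2$ and of the same term with
the indices exchanged. Consider the first term. Fix $r$, $s_2$ and $|s_1|$, and
integrate over the angle $\theta\in(-\pi,\pi)$ from $r_1$ to $s_1$.

The function $\hat z(t)$ depends only on $|t_1|$ and $|t_2|$, so it is even in
$\theta$, while $A_1=|r_1||s_1|\sin\theta$ is odd. Hence only the odd part of
$\hat g(s)=\text{const}\cdot e^{-i\nu_1\theta}$ contributes, and its modulus is at
most $|\nu_1\theta|\,|\hat g(s)|$. The first term of the kernel has modulus at most
$|A_1|$. Now $\theta\sin\theta\le2(1-\cos\theta)$, because
$|\theta/2|\le|\tan(\theta/2)|$. By the law of cosines,
\[
|\theta A_1|\le2|r_1||s_1|(1-\cos\theta)=|t_1|^2-(|r_1|-|s_1|)^2
\le2|t_1|\,(|s_1|+|t_1|-|r_1|).
\]
Treat the second term in the same way and add the two bounds.
\end{proof}

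Let $\lambda(s)=1+\kappa|s|$. For $0<d\le1$ and $m=1,2$ define
\[
|g|_{d,m}=\int|\hat g|\,\lambda^me^{(2-d)\lambda}\,ds,\qquad
[g]_p=\sum_\nu\ \sup_{0<d\le1}d^{\,p}\,|g^\nu|_{d,1}.
\]

\begin{lemma}\label{brackets}
For sums of modes $g,h$ and a $0$-mode $z$,
\begin{align}
[\{g,h\}_\hbar]_{i+j+1}&\le\kappa^{-2}(i+j+2)\,[g]_i\,[h]_j,\label{b1}\\
[\{g^\nu,z\}_\hbar]_{i+j+1}&\le\kappa^{-2}|\nu|\,(j+1)\,[g^\nu]_i\,[z]_j.\label{b2}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $g$ and $h$ are single modes. The inequality
$\lambda e^{-(d-d')\lambda}\le1/(e(d-d'))$, with $d'=pd/(p+1)$ (or $d'\downarrow0$
if $p=0$), gives
\begin{equation}\label{nagumo}
|g|_{d,2}\le(p+1)\,d^{-p-1}[g]_p .
\end{equation}
The kernel in (\ref{moyal}) is bounded by $|s||t|\le\kappa^{-2}\lambda(s)\lambda(t)$,
and $\lambda(r)\le\lambda(s)+\lambda(t)$. Therefore
\[
|\{g,h\}_\hbar|_{d,1}\le\kappa^{-2}\big(|g|_{d,2}|h|_{d,1}+|g|_{d,1}|h|_{d,2}\big),
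\]
and (\ref{nagumo}) yields (\ref{b1}). For (\ref{b2}) we use Lemma \ref{triangle}
together with
\[
\lambda(r)\le\lambda(s)\lambda(t),\qquad
e^{(2-d)\lambda(r)}\le e^{(2-d)\lambda(s)}e^{(2-d)\lambda(t)}e^{-\kappa\Delta},\qquad
2|t|\,\Delta\,e^{-\kappa\Delta}\le\kappa^{-2}\lambda(t).
\]
This gives $|\{g^\nu,z\}_\hbar|_{d,1}\le\kappa^{-2}|\nu|\,|g^\nu|_{d,1}|z|_{d,2}$,
and we apply (\ref{nagumo}) to $z$.
\end{proof}

\begin{proposition}\label{conv}
Let $c_p=\max([g_p]_p,\gamma[w_p]_p)$ and $\ep^*=\gamma\kappa^2/(48e^3M)$. Then
$c_p\le c_0(\ep^*)^{-p}$.
\end{proposition}
\begin{proof}
By (\ref{large}) and (\ref{g0}), $c_0=[g_0]_0\le4e^3M$. For $p\ge1$ put
$\Sigma_p=\sum_{i+j=p-1}[w_i]_i[g_j]_j$. From (\ref{rec1}) and (\ref{b1}),
\[
[g_p]_p\le\frac{p+1}p\,\kappa^{-2}\Sigma_p\le2\kappa^{-2}\Sigma_p .
\]
Since $(j+1)[z_{j+1}]_j\le[g_j]_j$, formulas (\ref{rec2}), (\ref{large}) and
(\ref{b2}) give $\gamma[w_p]_p\le[g_p]_p+\kappa^{-2}\Sigma_p$. Thus
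\[
c_p\le\frac3{\gamma\kappa^2}\sum_{i+j=p-1}c_ic_j .
\]
By induction, $c_p$ is at most $c_0(3c_0/\gamma\kappa^2)^p$ times the $p$-th Catalan
number, and that number is at most $4^p$.
\end{proof}

\bigskip\noindent{\it 3. Diagonalization}

\begin{proposition}\label{diag}
For $\hbar>0$ and $|\ep|<\ep^*$, the operator $Q_0+\ep G_0$ is similar to the
diagonal operator $Q_0+\sum_{p\ge1}Z_p\ep^p$.
\end{proposition}
\begin{proof}
We have $\|\Op(g)\|\le[g]_p$. By Proposition \ref{conv}, the series $G(\ep)$,
$W(\ep)$ and $Z(\ep)$ converge in norm in the disc $|\ep|<\ep^*$. Denote
$\partial_\ep$ by a prime. By (\ref{flow}),
\[
i\hbar G'=[W,G],\qquad[W,Q_0]=i\hbar(Z'-G)-[W,Z],
\]
where the second identity holds between matrices in the basis $e_n$. Its right side
is a bounded holomorphic family, and the $e_n$ span a core of the closed operator
$Q_0$. So $W$ is also a bounded holomorphic family on the domain of $Q_0$ with the
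graph norm.

The linear equation $i\hbar U'=WU$, $U(0)=1$, therefore has a solution in the whole
disc, which is bounded and invertible both on $L^2$ and on that domain. Now
$(U^{-1}GU)'=0$, so $U^{-1}GU=G_0$. Then $(U^{-1}(Q_0+Z)U)'=U^{-1}GU=G_0$, so
$U^{-1}(Q_0+Z)U=Q_0+\ep G_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Write $(\psi,\chi)=\int\psi\chi\,dx$, without complex conjugation. By Lemma
\ref{same} and Proposition \ref{diag}, the eigenvalues of $H(\ep)$ are the numbers
$E_n^0+\sum_p(e_n,Z_pe_n)\ep^p$. The claim about the spectrum was proved in Remark 1
after the theorem. Recall (\cite{Fo}, \S1.9) that, with $L_n$ the Laguerre
polynomials,
\begin{equation}\label{laguerre}
(e_n,T(s)e_n)=\prod_{k=1,2}e^{-y_k/2}L_{n_k}(y_k),\qquad y_k=\hbar|s_k|^2/2 .
\end{equation}
Let $\ell$ and $B$ be the functions of Lemma \ref{interp}. Then (\ref{quant}) holds
with
\[
\mathcal N_p(I,\hbar):=\int\hat z_p(s;\hbar)\prod_{k=1,2}
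\ell\big(I_k/\hbar,\ \hbar|s_k|^2/2\big)\,ds,
\]
where at $\hbar=0$ the $k$-th factor means $B(I_k|s_k|^2/2)$. We have
$|\mathcal N_p|\le4c_{p-1}$, which proves Assertion 2.

Every $\hbar$-derivative of the kernel in (\ref{moyal}) is bounded by a polynomial
in $|s|$ and $|t|$, uniformly in $\hbar$. By induction on $p$, the symbols $g_p$,
$w_p$ and $z_p$ are thus $C^\infty$ functions of $\hbar\ge0$ for each of the norms
$\sum_\nu\int\lambda^m|\hat g^\nu|\,ds$, $m\in\N$. Multiplying the Taylor expansion
of $\hat z_p$ by (\ref{expansion}) gives the expansion in Assertion 3, and with it
continuity at $\hbar=0$. For $\hbar>0$, continuity and analyticity in $I$ follow
from Lemma \ref{interp} by dominated convergence.

Finally let $\hbar=0$. The product $\prod_kB(I_k|s_k|^2/2)$ is the mean of
$e^{i\la s,u\ra}$ over the torus $J(u)=I$, on which $z_p$ is constant. Hence
$z_p=\mathcal N_p(J,0)$. The function $\mathcal N_p(\cdot,0)$ is analytic because
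$B$ is entire, $|B(t)|\le e^{2|\im\sqrt t|}$ and $\|z_p\|_\kappa<\infty$. The last
computation in the proof of Proposition \ref{diag}, done with Poisson brackets and
formal series, shows that the formal canonical flow generated by $w$ takes
$q_0+\ep g_0$ to $q_0+z$. Near the origin $q_0+\ep g_0=(p_0+\ep f_0)\circ D$.
Uniqueness of the Birkhoff normal form gives $\mathcal N_p(I,0)=Y_p(I)$. \qed

\bigskip\noindent{\it 4. Auxiliary lemmas}

\smallskip\noindent
Put $s_k^2=a_k^2+b_k^2$. Let $\mathcal G$ be the set of entire functions
$P(s)e^{-c(s_1^2+s_2^2)}$, with $P$ a polynomial and $c>0$. It contains the Hermite
functions, so it separates tempered distributions. Write
$\om_k=|\om_k|e^{i\alpha_k}$ with $|\alpha_k|<\pi/2$, and for $\zeta\in\C$ let
\[
D_\zeta:(a_k,b_k)\mapsto(a_k/\beta_k,\ \beta_kb_k),\qquad
\beta_k=|\om_k|^{1/2}e^{i\alpha_k\zeta/2}.
\]
Thus $D_1=D$, and $D_\zeta$ is real when $\re\zeta=0$.

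\begin{lemma}\label{dilation}
Let $f$ satisfy {\rm(\ref{harm})} and $\|f\|_\sigma<\infty$. There is a $\nu$-mode
$g$, with $\|g\|_{\sigma/\mu}\le4\|f\|_\sigma$, such that
\begin{equation}\label{transfer}
\int\hat g\,\varphi\,ds=\int\hat f\cdot(\varphi\circ D)\,ds\qquad(\varphi\in\mathcal G).
\end{equation}
Near the origin $g=f\circ D$, where $f$ is continued holomorphically.
\end{lemma}
\begin{proof}
Equation (\ref{harm}) says that $\int\hat f\,X_k\chi=i\nu_k\int\hat f\chi$ for all
Schwartz functions $\chi$, where
$X_k=\om_k^{-1}a_k\partial_{b_k}-\om_kb_k\partial_{a_k}$. For entire $\chi$ we have
$X_k(\chi\circ R_\theta D)=\partial_{\theta_k}(\chi\circ R_\theta D)$. Take
$\chi=\varphi\circ D_\zeta D^{-1}$, with $\varphi\in\mathcal G$ and $\zeta$ close to
$1$. Then $\chi\circ R_\theta D$ has Gaussian decay uniformly in real $\theta$.
Solving the resulting differential equation in $\theta$, we get
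\begin{equation}\label{rot}
\int\hat f\cdot(\chi\circ R_\theta D)\,ds
=e^{i\la\nu,\theta\ra}\int\hat f\cdot(\chi\circ D)\,ds .
\end{equation}

The function $\Phi(\zeta)=\int\hat f\cdot(\varphi\circ D_\zeta)\,ds$ is holomorphic
near the strip $|\re\zeta|\le1$. It is bounded on this strip, because
$\sup_{\R^4}|\varphi\circ D_\zeta|$ depends only on $\re\zeta$. The rotation
$R=R_{(\pi/2,\pi/2)}$ satisfies $RD=D^{-1}R$. So for $\zeta$ near $1$, (\ref{rot})
gives
\[
\Phi(\zeta)=i^{-\nu_1-\nu_2}\int\hat f\cdot(\varphi\circ D_{\zeta-2}S)\,ds,
\qquad S:=D_0^{-2}R .
\]
Since $S$ is real, the right side continues $\Phi$ as a bounded holomorphic function
up to $\re\zeta=2$.

On both edges of the strip $0\le\re\zeta\le2$ the linear map inside $\varphi$ is
real, with determinant one. There $\Phi(\zeta)=\int h_\zeta\varphi\,ds$, where
$h_\zeta\in L^1$ is continuous in $\zeta$, independent of $\varphi$, and has the same
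norm as $\hat f$. Let $\hat g$ be the average of $h_\zeta$ with respect to the
harmonic measure of the strip at the point $1$. Poisson's formula for $\Phi(1)$ is
then (\ref{transfer}), and $\|\hat g\|_{L^1}\le\|\hat f\|_{L^1}$. By (\ref{rot}) with
$\zeta=1$, $g$ is a $\nu$-mode.

To insert the weight, let $P=(s_1^2)^{m_1}(s_2^2)^{m_2}$. Since $X_k(P\circ D)=0$,
the argument above applies to $(P\circ D)\hat f$ in place of $\hat f$. By
(\ref{transfer}) it produces $P\hat g$. Hence
\[
\int P|\hat g|\,ds\le\int|P\circ D|\,|\hat f|\,ds\le\mu^{2m_1+2m_2}\int P|\hat f|\,ds.
\]
Sum these inequalities with the Taylor coefficients of
$\cosh(\sigma|s_1|/\mu)\cosh(\sigma|s_2|/\mu)$, and use $e^y/2\le\cosh y\le e^y$ for
$y\ge0$. This gives $\|g\|_{\sigma/\mu}\le4\|f\|_\sigma$. Letting $c\to0$ extends
(\ref{transfer}) to polynomials, so $g$ and $f\circ D$ have the same Taylor series.
\end{proof}

\begin{lemma}\label{same}
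For all $\ep\in\C$ and $\hbar>0$, $H(\ep)$ and $Q_0+\ep G_0$ have the same
eigenvalues.
\end{lemma}
\begin{proof}
Let $\psi_n(x)=\om_1^{1/4}\om_2^{1/4}e_n(\om_1^{1/2}x_1,\om_2^{1/2}x_2)$. These
functions span the polynomials times a fixed Gaussian, so they are total in $L^2$.
The function $V_{mn}(s)=(e_m,T(s)e_n)$ belongs to $\mathcal G$, and
\[
\Op(I_k)\psi_n=\hbar(n_k+\tfrac12)\psi_n,\qquad(\psi_m,T(s)\psi_n)=V_{mn}(Ds).
\]
Both formulas are changes of variable for $\om_k>0$, and they extend analytically to
$\re\om_k>0$. In particular $(\psi_m,\psi_n)=\delta_{mn}$, so $\|\psi_n\|\ge1$.

Let $K_{mn}=(e_m,G_0e_n)$. By (\ref{transfer}),
$(\psi_m,F^\nu\psi_n)=(e_m,G_0^\nu e_n)$, and this vanishes unless $m=n+\nu$. Hence,
for $\nu=m-n$,
\[
F^\nu\psi_n=K_{mn}\psi_m,\qquad(F^\nu)^{\mathsf T}\psi_m=K_{mn}\psi_n .
\]
Take norms and use $\sum_\nu\|F^\nu\|\le M$. It follows that the matrix $K$ and its
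transpose are bounded on $\mathcal X=\{v:\sum_n|v_n|\,\|\psi_n\|<\infty\}$, and
therefore on its dual $\mathcal X^*=\{v:\sup_n|v_n|/\|\psi_n\|<\infty\}$. Note that
$\mathcal X\subset\ell^2\subset\mathcal X^*$.

Fix $E\in\C$ and consider the matrix $A=\operatorname{diag}(E_n^0-E)+\ep K$. By
(\ref{large}), $|E_n^0|\ge\gamma\hbar|n|$. So on $\mathcal X$, $A$ is a bounded
perturbation of a diagonal operator with compact resolvent, and is Fredholm of index
zero. The same holds for $A^{\mathsf T}$. Therefore
\[
\dim\ker_{\mathcal X}A\le\dim\ker_{\mathcal X^*}A=\dim\ker_{\mathcal X}A^{\mathsf T}
\le\dim\ker_{\mathcal X^*}A^{\mathsf T}=\dim\ker_{\mathcal X}A<\infty .
\]
Thus $Av=0$ has the same solutions in $\mathcal X$, $\ell^2$ and $\mathcal X^*$. The
nonzero solutions in $\ell^2$ are the eigenvectors of $Q_0+\ep G_0$ for the
eigenvalue $E$.

If $H(\ep)\psi=E\psi$ with $\psi\ne0$, then $v_n=(\psi_n,\psi)$ is a nonzero solution
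in $\mathcal X^*$. Conversely, let $v$ be a nonzero solution in $\mathcal X$. The
equation gives $\sum|n||v_n|\|\psi_n\|<\infty$. So $\psi=\sum v_n\psi_n$ converges in
the graph norm of $\Op(I_1+I_2)$, and $\psi\in\mathcal D$ by (E). Pairing with the
$\psi_n$ shows that $\psi\ne0$ and $H(\ep)\psi=E\psi$.
\end{proof}

The last lemma interpolates (\ref{laguerre}) between integer quantum numbers. Let
\[
B(t)=\sum_{m\ge0}\frac{(-t)^m}{m!^2}=\frac1{2\pi}\int_0^{2\pi}e^{2i\sqrt t\cos\theta}d\theta .
\]
Its derivatives are the Bessel functions $(-1)^mt^{-m/2}\mathrm J_m(2\sqrt t)$, so
$|B^{(m)}|\le1$ on $[0,\infty)$.

\begin{lemma}\label{interp}
There is a function $\ell(\tau,y)$ on $[0,\infty)^2$, continuous for $y\ne1$, with
$|\ell|\le2$ and $\ell(n,y)=e^{-y/2}L_n(y)$ for $n=0,1,\dots$. It extends
holomorphically to $\re\tau>-1$, with local bounds that are uniform in $y$. For every
$N$,
\begin{equation}\label{expansion}
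\ell(I/\hbar,\hbar q)=\sum_{j<N}\hbar^j\ell_j(I,q)+O\big(\hbar^N(1+q)^{C_N}\big)
\end{equation}
uniformly for $q\ge0$, $0<\hbar\le1$ and bounded $I\ge0$. The $\ell_j$ are continuous
and polynomially bounded, and $\ell_0=B(Iq)$.
\end{lemma}
\begin{proof}
Define
\[
\ell(\tau,y)=
\begin{cases}
\displaystyle\frac{e^{y/2}}{\tau!}\int_0^\infty B(yt)\,t^\tau e^{-t}dt,&y\le1,\\[3mm]
\displaystyle\sum_{n\ge0}e^{-y/2}L_n(y)\Big(\frac{\sin\pi(\tau-n)}{\pi(\tau-n)}\Big)^2,&y>1,
\end{cases}
\]
where $\tau!=\int_0^\infty t^\tau e^{-t}dt$. For $\tau=n$, termwise integration and
Kummer's identity turn the first line into
$e^{y/2}\,{}_1F_1(n+1;1;-y)=e^{-y/2}L_n(y)$. In the second line
$|e^{-y/2}L_n(y)|\le1$ by (\ref{laguerre}), and for real $\tau$ the squares add up to
at most $1$. This gives all the claims except (\ref{expansion}).

For $\hbar q\le1$, the left side of (\ref{expansion}) is
$e^{\hbar q/2}\,\mathbb E\,B(qI+q\Xi)$. Here $\Xi=\hbar t-I$, and $t$ has the gamma
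distribution with parameter $I/\hbar+1$. The first cumulant of $\Xi$ is $\hbar$, and
for $m\ge2$ the $m$-th is $(m-1)!\,\hbar^{m-1}(I+\hbar)$. So $\mathbb E\,\Xi^m$ is a
polynomial in $I$ and $\hbar$ which is divisible by $\hbar^{\lceil m/2\rceil}$. Expand
$B$ about $qI$ up to order $2N-1$. The expectation of the remainder is at most
$q^{2N}\mathbb E\,\Xi^{2N}=O(\hbar^Nq^{2N})$. Expanding also $e^{\hbar q/2}$, we obtain
(\ref{expansion}). For $\hbar q>1$ we have $1\le\hbar^Nq^N$, so every term of
(\ref{expansion}) is absorbed by the remainder.
\end{proof}

\section*{Appendix}

\noindent{\it 1. Condition {\rm(\ref{GVnorm})} without {\rm(\ref{harm})} is not
sufficient}

\smallskip\noindent
The example exploits the exponential growth of $\|\psi_n\|$, for which see \cite{DK}.
Take
\[
\hbar=1,\qquad\om=(e^{i\pi/4},e^{i\pi/8}),\qquad\eta=e^{-i\pi/3},\qquad
\chi(x)=e^{-\eta|x|^2/2}.
\]
Let $F_0$ be the self-adjoint operator with integral kernel $2\re(\chi(x)\chi(y))$.
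Its Weyl symbol is
\[
f_0(x,\xi)=2\re\big(4\pi\eta^{-1}e^{-\eta|x|^2-|\xi|^2/\eta}\big).
\]
Extend $f_0$ to $\C^4$ by reading $|x|$ and $|\xi|$ as Hermitian norms, as is done for
the example in \cite{GV}.

We first check (\ref{GVnorm}). For $\om'\in\Gamma$, the function
$f_0\circ\Psi_{\phi,\om'}$ on $\R^4$ is a combination of two Gaussians
$e^{-\la Au,u\ra}$. The matrices $A$ are trigonometric polynomials in $\phi$, and for
real $\phi$ the form $\re\la Au,u\ra=\frac12|\Psi_{\phi,\om'}u|^2$ is positive
definite. By compactness there is $\rho>0$ such that $\re A$ is uniformly positive for
$\om'\in\Gamma$ and $|\im\phi|\le2\rho$. Shifting the contour in $\phi$ gives
$|\hat f^\nu(s)|\le Ce^{-2\rho|\nu|-c|s|^2}$ uniformly on $\Gamma$, and
(\ref{GVnorm}) follows.

Suppose now that (\ref{quant}) held in some disc $|\ep|<\ep^*$. Each $E_n$ would be
holomorphic there. Since $\re\om_k^2\ge0$, every eigenvalue of $H(\ep)$ has real part
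at least $-\ep^*\|F_0\|$. Carath\'eodory's inequality for functions with positive real
part would give
\[
|E_n'(0)|\le\frac2{\ep^*}\big(\re E_n^0+\ep^*\|F_0\|\big)=O(1+|n|).
\]
On the other hand, $E_n^0$ is a simple isolated eigenvalue of $P_0$, with spectral
projection $(\psi_n,\cdot\,)\psi_n$. First order perturbation theory gives
$E_n'(0)=(\psi_n,\chi)^2+(\psi_n,\bar\chi)^2$. For $n=(2m,0)$, the generating function
of the Hermite polynomials yields
\[
(\psi_n,\chi)^2=C_\eta\,4^{-m}\binom{2m}m\Big(\frac{\om_1-\eta}{\om_1+\eta}\Big)^{2m},
\qquad C_\eta\ne0,
\]
and the same formula holds for $\bar\chi$ with $\bar\eta$. The quotient has modulus
$\tan(7\pi/24)>1$ for $\eta$ and $\tan(\pi/24)<1$ for $\bar\eta$. So $|E_n'(0)|$ grows
exponentially in $m$, which is a contradiction.

\bigskip\noindent{\it 2. The examples of \cite{GV}}

\smallskip\noindent
These are the symbols equal on $\R^4$ to $P(u)e^{-|x|^2-|\xi|^2}$, with $P$ a
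polynomial. The conclusions of Theorem \ref{main} hold for them, with some $\ep^*>0$
independent of $\hbar$, whenever $H(\ep)$ is closed. There is no need to check
(\ref{harm}), because the dilation can be done directly.

Use the entire extension of $f_0$, and let $t=\re\zeta$ lie in a small neighbourhood
of $[0,1]$. Then $f_0\circ D_\zeta$ is a polynomial times a decaying Gaussian. The
coefficients of $p_0\circ D_\zeta$ have arguments $t\alpha_k$ and $(2-t)\alpha_k$.
These lie in an interval of length less than $\pi$, because
$|\alpha_1-\alpha_2|<\pi/2$. By (E), $\Op((p_0+\ep f_0)\circ D_\zeta)$ is a
holomorphic family on $\mathcal D$ with compact resolvent. Imaginary translations of
$\zeta$ act on it by unitary dilations, so its spectrum does not depend on $\zeta$
\cite{AC}.

At $\zeta=0$ this operator is unitarily equivalent to $H(\ep)$. At $\zeta=1$ it is
$Q_0+\ep G_0$ with $g_0=f_0\circ D$. The contour shift used above, now applied to real
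rotations, gives $\sum_\nu\|g_0^\nu\|_{3\kappa}<\infty$ for every $\kappa>0$. These two
facts replace Lemmas \ref{dilation} and \ref{same}, and the rest of the proof is
unchanged.

\end{document}
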